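\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{{\it Remark}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\bf i}}
\newcommand{\EE}{{\bf E}}
\newcommand{\BB}{{\bf B}}
\newcommand{\cc}{{\mathscr C}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}

\begin{document}

\title{Yang--Mills minimizers which are not instantons on the
multi-Taub--NUT space and on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over every multi-Taub--NUT space with $s\geq 3$ NUTs, and for every
holonomy parameter $a$ at infinity with $1/s<a<1/2$, we construct an
irreducible SU$(2)$ Yang--Mills connection which is an absolute minimum of
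the energy for its holonomy and topological charge but is neither self-dual
nor anti-self-dual.

We also minimize over all charges at once. If $a\leq 1/s$ then an Abelian
instanton is a ground state, wherever the NUTs are. If $a>1/s$ and the NUTs
are close together then no ground state is an instanton.

The proofs rest on lower bounds for the energy of instantons of either
duality in terms of their holonomy. These need no decay assumption beyond
finite energy.

Finally we exhibit an open set of Ricci-flat K\"ahler metrics on the K3
manifold, and an SO$(3)$ bundle, for which the energy attains its minimum
and every minimizer is irreducible and not an instanton.
\end{abstract}

\centerline{AMS Classification: Primary: 53C07; Secondary: 53C26, 58E15}
\vspace{0.2cm}
\centerline{Keywords: {\it Multi-Taub--NUT space; K3 surface; Yang--Mills
minimizers; Monopoles}}

\section{Introduction}
\label{one}

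The purpose of this paper is to show that instantons do not account for all
the minima of the Yang--Mills energy over hyper-K\"ahler four-manifolds.
By an {\it instanton} we mean a connection of finite energy whose curvature
is either self-dual or anti-self-dual.

Gauge theory over asymptotically locally flat (ALF) gravitational
instantons has mainly been the study of the anti-self-duality equation, and
the multi-Taub--NUT spaces \cite{gib-haw} are its basic examples. Etesi and
Hausel \cite{ete-hau} obtained solutions there from harmonic functions, and
Etesi and Jardim \cite{ete-jar} set up moduli spaces. Etesi and Szab\'o
\cite{ete-sza} described solutions of unit energy and trivial holonomy at
infinity. They took these as evidence that ALF spaces behave much like
closed four-manifolds, and ended by asking whether the moduli spaces with
fractional energy are empty. For generic holonomy the anti-self-dual
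solutions are now known to arise from Cherkis' bow construction \cite{che},
by the work of Cherkis, Larra\'{\i}n-Hubach and Stern \cite{cls1,cls3}.
Much less is known about the opposite duality, or about the Yang--Mills
equation itself.

An instanton minimizes the energy in its topological class, and in the
classical cases the converse holds too. Bourguignon and Lawson
\cite{bou-law} proved that a stable SU$(2)$ Yang--Mills connection over
$S^4$ is an instanton, and that over a compact oriented homogeneous
four-manifold it is an instanton or Abelian. Taubes \cite{tau2} proved the
corresponding result for monopoles on $\R^3$. Stern \cite{ste} treated
arbitrary structure groups over homogeneous four-manifolds and obtained
related results over Calabi--Yau threefolds. Accordingly the non-self-dual
solutions found over $\R^3$ and $S^4$ \cite{tau1,sib-sib-uhl} are unstable.
Some hypothesis on the metric is needed for such a converse. For instance,
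the results of Yin \cite{yin} provide minimizers on SO$(3)$ bundles over
general closed four-manifolds which need not be instantons.

This leads to the following question: over a hyper-K\"ahler four-manifold,
must an irreducible minimizer be an instanton? We answer it in the
negative, both in the ALF and in the compact case. We are not aware of
earlier counterexamples.

Here is an outline of the paper and its results. In Sect.~\ref{two} we
recall the direct method of Sedlacek \cite{sed} and describe a simple
connection concentrated near an orbifold point.

In Sect.~\ref{three} we review the multi-Taub--NUT space with $s$ NUTs. Any
SU$(2)$ connection of finite energy over it has a holonomy at infinity,
conjugate to ${\rm diag}(e^{2\pi ia},e^{-2\pi ia})$ with
$0\leq a\leq\frac12$, and this holonomy survives weak limits. We deduce that
any such connection can be replaced by a minimizer for the same holonomy
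without increasing the $L^2$ norm of {\it either} the self-dual or the
anti-self-dual part of the curvature (cf. Theorem~\ref{existence}). The
charge may change in this process. Controlling the two parts separately
spares us an analysis of the energy lost at infinity.

In Sect.~\ref{four} we bound the energy of instantons from below. We
normalize the energy so that the basic instanton on $\R^4$ has energy one.
Then every instanton with holonomy $a$ has energy at least $sa^2$, which is
sharp. For $0<a<\frac12$ a self-dual one has energy at least
$2a\lceil sa\rceil-sa^2$ (cf. Theorem~\ref{bounds}). The method is a
differential inequality for the holonomy around the circle fibers. It is
modelled on the subharmonicity of the length of the Higgs field of a
monopole \cite{jaf-tau} and on the view of periodic instantons as loop
group monopoles \cite{gar-mur}. The eigenvalues of this holonomy are also
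the main tool of \cite{cls1}.

Sect.~\ref{five} contains the main results. We apply Kronheimer's lift
\cite{kro} to a monopole of the {\it wrong} sign. The resulting connection
is not a solution, but the two parts of its curvature lie below the
respective bounds for instantons as soon as $sa>1$. Hence for
$1/s<a<\frac12$, and for any position of the NUTs, there is an irreducible
minimizer which is not an instanton (cf. Theorem~\ref{main}). We then
minimize over all charges and find that $a=1/s$ is the exact threshold
beyond which the ground state can fail to be an instanton
(cf. Theorem~\ref{ground}). For comparison with the compact case we prove
that non-instanton minimizers also occur on K3 surfaces close to an
orbifold with an $A_2$ point (cf. Theorem~\ref{k3}).

\section{Constructing minimizers}
\label{two}

Let $(M,g)$ be an oriented Riemannian four-manifold. On
${\mathfrak{su}}(2)\cong{\mathfrak{so}}(3)$ we use the scalar product
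$\langle\xi,\xi'\rangle=-\tr(\xi\xi')$, and we write
$\ii={\rm diag}(i,-i)$, so that $|\ii|^2=2$. For a smooth SU$(2)$ or
SO$(3)$ connection $A$ put
\[e^\pm(A):=\frac{1}{8\pi^2}\int_M|F_A^\pm|^2,\qquad
e(A):=e^+(A)+e^-(A).\]
If the energy $e(A)$ is finite, the {\it charge} of $A$ is
\[\kappa(A):=e^-(A)-e^+(A)=\frac{1}{8\pi^2}\int_M\tr(F_A\wedge F_A).\]
A compactly supported change of $A$ preserves $\kappa$. It therefore changes
$e^+$ and $e^-$ by the same amount.

The following lemma is due to Sedlacek \cite{sed}. He works over a closed
manifold, so we recall the argument to show that it is local.

\begin{lemma}
Let $A_i$ be smooth connections over $M$ with bounded energy. Suppose that
$e(A_i+b)\geq e(A_i)-\delta_i$ for all smooth compactly supported $b$, where
$\delta_i\rightarrow 0$. Then there are a subsequence, a finite set
$\Sigma\subset M$ and a smooth Yang--Mills connection $A$ on a bundle over
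$M$ with the following properties:
\begin{itemize}
\item[{\rm (i)}] In suitable trivializations over countably many balls
covering $M\setminus\Sigma$, the connection forms of $A_i$ converge to those
of $A$ weakly in $W^{1,2}$, and the transition functions converge weakly in
$W^{2,2}$;
\item[{\rm (ii)}] $e^\pm(A)\leq\liminf e^\pm(A_i)$;
\item[{\rm (iii)}] If $M$ is closed and the $A_i$ live on a fixed
{\rm SO}$(3)$ bundle, then the bundle of $A$ has the same class $w_2$.
\end{itemize}
\label{limit}
\end{lemma}

\noindent{\it Proof.} Pass to a subsequence for which the measures
$|F_{A_i}|^2\dd V_g$ converge. Let $\Sigma$ consist of the atoms of the limit
whose mass is at least a fixed small constant. Every other point lies in a
ball on which the energy of $A_i$ is eventually small. There Uhlenbeck's
theorem \cite{uhl1} gives Coulomb gauges with a uniform $W^{1,2}$ bound. The
equation $\dd\gamma=\gamma A'-A\gamma$ bounds the transition functions in
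$W^{2,2}$. A diagonal subsequence converges as in (i). The curvatures then
converge weakly in $L^2$ on each ball, which gives (ii).

Let $b$ be smooth and supported in one of the balls. Uniformly in $i$,
\[e(A_i+tb)-e(A_i)=\frac{t}{4\pi^2}\int\langle F_{A_i},\dd_{A_i}b\rangle
+O(t^2).\]
The integral converges, because the connection forms converge strongly in
$L^2$. By the hypothesis its limit is zero. Thus the limit connection is a
weak Yang--Mills solution in Coulomb gauge. It is therefore smooth
\cite{sed}, and so are the limiting transition functions. The points of
$\Sigma$ are removable by \cite{uhl2}. Part (iii) is proved in \cite{sed}.
$\Diamond$
\vspace{0.1in}

\noindent Next let $\Z_s\subset{\rm U}(1)$ act on the quaternions $\R^4$ by
left multiplication. The form $\theta=q^{-1}\dd q$ on $S^3={\rm SU}(2)$
descends to $S^3/\Z_s$. The connection $\dd+\theta$ is flat. Its holonomy is
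the inclusion $\Z_s\subset{\rm SU}(2)$, and $q^{-1}iq$ is a parallel section
of its adjoint bundle.

\begin{lemma}
For every $\varepsilon>0$ there is a connection on the trivial {\rm SU}$(2)$
bundle over $(\R^4\setminus\{0\})/\Z_s$ which equals $\dd$ near the origin,
equals $\dd+\theta$ outside a prescribed neighbourhood of the origin, and
has energy less than $\frac1s+\varepsilon$.
\label{bubble}
\end{lemma}

\noindent{\it Proof.} By conformal invariance we may work on the cylinder
$\R\times S^3/\Z_s$. The connection $\dd+f(t)\theta$ has curvature
$f'\dd t\wedge\theta+(f^2-f)\theta\wedge\theta$ and energy
\[\frac{1}{4s}\int_\R\left(6f'^2+24f^2(1-f)^2\right)\dd t.\]
This equals $1/s$ for the solution of $f'=2f(1-f)$ joining $0$ to $1$, which
is the basic instanton. Cut $f$ off to $0$ and $1$ far out, and translate
in $t$. $\Diamond$

\section{Review of the multi-Taub--NUT geometry}
\label{three}

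Fix $s\geq 1$ distinct points $q_1,\dots,q_s\in\R^3$, the {\it NUTs}, and put
\[V(x):=1+\sum_{j=1}^s\frac{1}{2|x-q_j|}.\]
The multi-Taub--NUT space $X$ comes with a smooth map
$\pi:X\rightarrow\R^3$. This is a circle bundle away from the NUTs, and the
fiber over each NUT is a point. The bundle has a connection form $\eta$ with
$\dd\eta=*\dd V$, where $*$ refers to $\R^3$. The fiber coordinate $\tau$
has period $2\pi$, and $\eta(\partial_\tau)=1$. The metric is
\[g=V\,|\dd x|^2+V^{-1}\eta^2.\]
It is complete and hyper-K\"ahler, it has bounded geometry, and $X$ is
simply connected. The form $V^{-1}\eta$ is dual to $\partial_\tau$ and so is
smooth on $X$. We orient $X$ by
$V\dd x^1\wedge\dd x^2\wedge\dd x^3\wedge\eta$. The self-dual and
anti-self-dual forms are then $\alpha\wedge\eta\pm V*\alpha$ with $\alpha$
horizontal, and the K\"ahler forms are self-dual.

The symbols $\nabla$, $\dv$ and $\triangle=\sum\partial_i^2$ applied to
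functions and vector fields refer to the Euclidean $\R^3$. We put $r=|x|$
and denote by $\oint$ the integral, or the outward flux, over the sphere of
radius $r$.

Let $A$ be an SU$(2)$ connection over $X$. Write $\nabla_\tau$ for its
covariant derivative along $\partial_\tau$, and $\nabla_i$ for that along
the horizontal lift of $\partial_i$. Split the curvature as
\[F_A=\EE\wedge\eta+*\BB\]
with $\EE$ and $\BB$ horizontal. For sections of the adjoint bundle over a
fiber put
\[(\sigma,\sigma'):=\frac{1}{4\pi}\int_0^{2\pi}
\langle\sigma,\sigma'\rangle\,\dd\tau,\qquad
\Vert\sigma\Vert^2:=(\sigma,\sigma).\]
If both arguments carry a vector index, it is summed over. If only one does,
the result is a vector field on $\R^3$. With this notation
\begin{equation}
e^\pm(A)=\frac{1}{4\pi}\int_{\R^3}V^{-1}\Vert V\EE\pm\BB\Vert^2,\qquad
\kappa(A)=-\frac1\pi\int_{\R^3}(\EE,\BB).
\label{energy}
\end{equation}
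Thus $A$ is self-dual if $\BB=V\EE$ and anti-self-dual if $\BB=-V\EE$. In
both cases $e(A)=\frac1\pi\int V\Vert\EE\Vert^2$. The horizontal component
of the Bianchi identity reads
\begin{equation}
\sum_i\nabla_i\BB_i=\EE\cdot\nabla V.
\label{bianchi}
\end{equation}

The simplest solution is the Abelian connection $\dd+a\,\ii\,V^{-1}\eta$. It
is anti-self-dual, with energy
\begin{equation}
\frac{a^2}{\pi}\int_{\R^3}\frac{|\nabla V|^2}{V^3}
=-\frac{a^2}{2\pi}\int_{\R^3}\dv(V^{-2}\nabla V)=sa^2.
\label{abelian}
\end{equation}

\begin{lemma}
A finite energy {\rm SU}$(2)$ Yang--Mills connection over $X$ which is not
anti-self-dual has holonomy group {\rm SU}$(2)$.
\label{irreducible}
\end{lemma}

\noindent{\it Proof.} Since $X$ is simply connected, the holonomy group is
connected. If it is not SU$(2)$, it lies in a circle. The curvature is then
an ordinary $L^2$ harmonic form, and so is its self-dual part. The
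components of the latter along the parallel K\"ahler forms are $L^2$
harmonic functions. Hence they vanish. $\Diamond$
\vspace{0.1in}

\noindent The holonomy of $A$ around the fiber over $x$ is conjugate to
$\exp(2\pi\psi(x)\ii)$ for a unique $\psi(x)\in[0,\frac12]$. The function
$\psi$ is locally Lipschitz away from the NUTs. Near $q_j$ it is
$O(|x-q_j|)$, since the fiber bounds a disk with area of this order. Where
$0<\psi<\frac12$ the holonomy equals $\exp(-2\pi\psi\iota)$ for a unique
smooth section $\iota$ of the adjoint bundle with $|\iota|^2=2$. This
section satisfies $\nabla_\tau\iota=0$.

\begin{lemma}
Suppose $x_0$ is not a NUT. There are a coordinate $\tau$ and a gauge near
the fiber over $x_0$ in which $\varphi:=A(\partial_\tau)$ satisfies, along
this fiber,
\begin{equation}
\varphi=\psi(x_0)\ii,\qquad\partial_i\varphi=\EE_i,\qquad
\triangle\varphi=\sum_i\nabla_i\EE_i.
\label{gauge}
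\end{equation}
For $x$ near $x_0$ and $t\in[0,\frac12]$ one has
\begin{equation}
|\psi(x)-t|\leq\Vert\varphi(x,\cdot)-t\ii\Vert.
\label{distance}
\end{equation}
Consequently $|\nabla\psi|\leq\Vert\EE\Vert$ almost everywhere. Moreover
$\nabla\psi=(\EE,\iota)$ where $0<\psi<\frac12$.
\label{radial}
\end{lemma}

\noindent{\it Proof.} Choose a gauge over the fiber in which
$\varphi=\psi(x_0)\ii$. Extend both $\tau$ and the gauge by parallel
transport along the horizontal lifts of the rays from $x_0$. Write
$\eta=\dd\tau+\sum\omega_i\dd x^i$ and $A=\sum C_i\dd x^i+\varphi\eta$. Then
$(x-x_0)\cdot\omega=0$ and $(x-x_0)\cdot C=0$. So $\omega$, $C$ and their
divergences vanish over $x_0$. Now (\ref{gauge}) follows from
\[\EE_i=(\partial_i-\omega_i\partial_\tau)\varphi-\partial_\tau C_i
+[C_i,\varphi].\]

In the bi-invariant metric of SU$(2)$, the holonomies of two connections
$\varphi,\varphi'$ on a circle are at distance at most
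$\int|\varphi-\varphi'|\dd\tau$. The distance from $1$ to
$\exp(2\pi\psi\ii)$ is $2\sqrt2\pi\psi$. The triangle and Cauchy--Schwarz
inequalities give (\ref{distance}). Taking $t=\psi(x_0)$ we get the bound on
$\nabla\psi$. Finally, if $0<\psi(x_0)<\frac12$, the first variation of an
eigenvalue of the holonomy involves only the mean of the diagonal part of
$\partial_i\varphi$. This gives $\partial_i\psi=(\partial_i\varphi,\ii)$ at
$x_0$. $\Diamond$
\vspace{0.1in}

\noindent By (\ref{energy}) we have $\int_{\R^3}|\nabla\psi|^2\leq 2\pi e(A)$.
So if the energy is finite, the Sobolev and Hardy inequalities provide a
unique constant $a\in[0,\frac12]$ such that $v:=\psi-a$ satisfies
\begin{equation}
\Vert v\Vert^2_{L^6(\R^3)}+\int_{\R^3}\frac{v^2}{r^2}\leq C\,e(A),
\label{hardy}
\end{equation}
with an absolute constant $C$.

\begin{definition}
The number $a$ is the {\em holonomy at infinity} of $A$. Let $\cc(a)$ be the
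set of smooth finite energy {\rm SU}$(2)$ connections over $X$ with this
holonomy at infinity. A member of $\cc(a)$ is
\begin{itemize}
\item[{\rm (i)}] a {\em minimizer} if it has the least energy among all
members of $\cc(a)$ with the same charge;
\item[{\rm (ii)}] a {\em ground state} if it has the least energy in the
whole of $\cc(a)$.
\end{itemize}
\end{definition}

\noindent Compactly supported variations preserve $a$ and $\kappa$. Hence
minimizers and ground states solve the Yang--Mills equation and have
non-negative second variation. The set $\cc(a)$ is non-empty, since it
contains $\dd+a\,\ii\,V^{-1}\eta$.

\begin{theorem}
Let $0\leq a\leq\frac12$. Then $\cc(a)$ contains a ground state. Moreover,
for every $A_0\in\cc(a)$ there is a minimizer $A\in\cc(a)$ with
\[e^+(A)\leq e^+(A_0)\qquad\mbox{and}\qquad e^-(A)\leq e^-(A_0).\]
\label{existence}
\end{theorem}

\noindent{\it Proof.} Let $\mathscr S$ be either $\cc(a)$ or its subset
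defined by the two displayed inequalities. Take a sequence
$A_i\in\mathscr S$ whose energy tends to the infimum over $\mathscr S$. A
compactly supported change which lowers $e$ lowers both $e^+$ and $e^-$, so
it stays in $\mathscr S$. Therefore Lemma~\ref{limit} applies. Let $A$ be
the limit.

We claim that $A\in\cc(a)$. By the Rellich lemma the local connection forms
converge in $L^2$, and the transition functions in $W^{1,2}$. By Fubini's
theorem, after passing to a subsequence, the same holds for their
restrictions to almost every circle fiber. On such a fiber the transition
functions converge uniformly and the parallel transports converge. Hence
$\psi_{A_i}\rightarrow\psi_A$ almost everywhere on $\R^3$. Now (\ref{hardy})
and Fatou's lemma give $\psi_A-a\in L^6$, as claimed.

By Lemma~\ref{limit}(ii), $A$ belongs to $\mathscr S$ and minimizes $e$ on
it. In the first case $A$ is a ground state. In the second case, a member of
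$\cc(a)$ with the same charge as $A$ and smaller energy would have smaller
$e^+$ and smaller $e^-$. It would then lie in $\mathscr S$, which is
impossible. $\Diamond$

\begin{remark}\rm
Inequality (\ref{hardy}) expresses the non-parabolicity of $X$. The same
property supplies the Green functions used in \cite{ete-sza}. Here it
prevents the holonomy at infinity from being lost along a minimizing
sequence.
\end{remark}

\section{The energy of instantons with given holonomy}
\label{four}

We begin with a differential inequality for the holonomy.

\begin{lemma}
Let $t\in[0,\frac12]$ and $u:=(\psi-t)^2$. Away from the NUTs, in the sense
of distributions,
\[\begin{array}{ll}
\triangle u\leq 2\Vert\EE\Vert^2&\mbox{if $A$ is self-dual,}\\[3pt]
\dv(V^2\nabla u)\leq 2V^2\Vert\EE\Vert^2&\mbox{if $A$ is anti-self-dual.}
\end{array}\]
\label{super}
\end{lemma}

\noindent{\it Proof.} Put ${\mathscr L}=\triangle$ in the first case and
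${\mathscr L}=\triangle+2V^{-1}\nabla V\cdot\nabla$ in the second. Insert
$\BB=\pm V\EE$ into (\ref{bianchi}) and use (\ref{gauge}). In the gauge of
Lemma~\ref{radial} we obtain ${\mathscr L}\varphi=0$ along the fiber over
$x_0$. Hence the smooth function $U(x):=\Vert\varphi(x,\cdot)-t\ii\Vert^2$
satisfies ${\mathscr L}U=2\Vert\EE\Vert^2$ at $x_0$. By (\ref{distance}) we
have $U\geq u$ near $x_0$, with equality at $x_0$.

So ${\mathscr L}u\leq2\Vert\EE\Vert^2$ holds in the barrier sense of Calabi
\cite{cal}. Subtract from $u$ a local smooth solution of the corresponding
equation. By Calabi's maximum principle the difference is
${\mathscr L}$-superharmonic. This gives the distributional inequality.
$\Diamond$
\vspace{0.1in}

\noindent Let $\chi_R(x)=\chi_1(x/R)$ be a radial cut-off function which
equals $1$ for $r\leq R$ and $0$ for $r\geq 2R$.

\begin{lemma}
Let $A\in\cc(a)$ with $0\leq a\leq\frac12$. If $A$ is anti-self-dual then
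$e(A)\geq sa^2$. If $A$ is self-dual then for every $c\in[0,1]$, as
$R\rightarrow\infty$,
\begin{equation}
e(A)\geq sa^2+\frac{c-2a}{2\pi}\int_{\R^3}\nabla\chi_R\cdot\nabla\psi+o(1).
\label{integrated}
\end{equation}
In particular $e(A)\geq sa^2$ in this case too.
\label{first}
\end{lemma}

\noindent{\it Proof.} Let $\chi$ be the product of $\chi_R$ and of cut-off
functions which vanish within distance $\delta$ of the NUTs and equal $1$
beyond distance $2\delta$. We shall let $\delta\rightarrow0$ and then
$R\rightarrow\infty$. Recall that $v=\psi-a$ tends to $-a$ at the NUTs, and
that the flux of $\nabla V$ out of a small sphere about a NUT is $-2\pi$.

In the anti-self-dual case, test Lemma~\ref{super} with $t=a$ against
$\chi/V$. Since $\dv(V^2\nabla(\chi/V))=V\triangle\chi$, we get
\[\int v^2\,V\triangle\chi\leq2\int V\Vert\EE\Vert^2=2\pi e(A).\]
On the shell around a NUT the function $V\triangle\chi$ has bounded $L^1$
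norm and integral $2\pi$. So each NUT contributes $2\pi a^2$ in the limit.
The outer shell contributes $O(R^{-2}\int_{R\leq r\leq2R}v^2)$, which tends
to zero by (\ref{hardy}).

In the self-dual case, multiply the inequality for $t=0$ by $V-c\geq0$,
multiply that for $t=\frac12$ by $c$, and add. This gives
\[2V\Vert\EE\Vert^2\geq V\triangle\psi^2-c\triangle\psi
=V\triangle v^2+2a(V-1)\triangle v+(2a-c)\triangle v.\]
Testing against $\chi$ we find
\[2\pi e(A)\geq\int\Big(v^2\triangle(\chi V)+2av\,\triangle(\chi(V-1))
+(2a-c)\,v\,\triangle\chi\Big).\]
On the shell around a NUT, both $\triangle(\chi V)$ and
$\triangle(\chi(V-1))$ have bounded $L^1$ norm and integral $-2\pi$, while
$\triangle\chi$ has $L^1$ norm $O(\delta)$. So each NUT contributes
$-2\pi a^2+4\pi a^2=2\pi a^2$. On the outer shell the first two terms are
$O(R^{-2}\int v^2+R^{-3}\int|v|)$, and they tend to zero by (\ref{hardy}).
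The third term there equals $(c-2a)\int\nabla\chi_R\cdot\nabla\psi$. This
proves (\ref{integrated}). The last claim is the case $c=2a$. $\Diamond$
\vspace{0.1in}

\noindent To improve the self-dual bound we need the integers attached to a
connection at infinity. For the next two lemmata let $A\in\cc(a)$ be a
Yang--Mills connection with $0<a<\frac12$. By $\varepsilon$-regularity
\cite{uhl2}, $|F_A|$ tends to zero at infinity. So $\nabla\psi$ is bounded
there, and (\ref{hardy}) shows that $\psi\rightarrow a$ uniformly. Thus
$\iota$ is defined for large $r$. Put
\[\epsilon(r):=\oint\left(\Vert\EE\Vert^2+\Vert\BB\Vert^2
+\frac{v^2}{r^2}\right),\qquad
\mu(r):=r\,\epsilon(r)+\sqrt{\epsilon(r)}.\]
The function $\epsilon$ is integrable at infinity. Hence the mean of $\mu$
over $[R,2R]$ tends to zero, and in particular $\mu(r_i)\rightarrow0$ for
some sequence $r_i\rightarrow\infty$. By the Cauchy--Schwarz inequality,
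\begin{equation}
\oint\left(|v|\,\Vert\BB\Vert+\frac{|v|}{r^2}+\frac{\Vert\BB\Vert}{r}\right)
=O(\mu(r)).
\label{errors}
\end{equation}

\begin{lemma}
There are integers $k$ and $l$ such that
\[\oint(\BB,\iota)=-2\pi(k+sa)+O(\mu(r))\qquad\mbox{and}\qquad
\kappa(A)=sa^2+2ak+l.\]
\label{integers}
\end{lemma}

\noindent{\it Proof.} For large $r$ the section $\iota$ splits the rank two
vector bundle as $L\oplus L^{-1}$, with $\iota=i$ on $L$. Write $A=A_L+w$,
where $A_L$ is diagonal and $w$ is off-diagonal. Then $w(\partial_\tau)=0$,
and $-\nabla_\tau w$ is the off-diagonal part of $\EE$. As $2\psi$ stays
away from the integers, $\nabla_\tau$ is uniformly invertible on
off-diagonal sections. Hence
$\Vert w\Vert+\Vert\nabla_\tau w\Vert=O(\Vert\EE\Vert)$.

The connection $A_L-\psi\iota\eta$ has trivial holonomy around the fibers.
So $L$ is the pull-back of a line bundle $L'$ on the base. Let $k$ be the
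degree of $L'$ on large spheres. Averaging over the fibers we can write
\[A_L=A'+(\psi\eta+w')\iota,\]
where $A'$ is pulled back from $L'\oplus L'^{-1}$, and $w'$ is a real
horizontal form with mean zero on each fiber. The diagonal part of $\EE$ is
$(\nabla\psi-\partial_\tau w')\iota$. So $w'$ and $\partial_\tau w'$ are
also $O(\Vert\EE\Vert)$ in the fiber norm. The curvature of $A'$ is
$(*b)\iota$ for a vector field $b$ with $\oint b=-2\pi k$. Taking the fiber
mean of the diagonal part of $\BB$ gives
\begin{equation}
(\BB,\iota)=b+\psi\nabla V+O(\Vert\EE\Vert^2).
\label{flux}
\end{equation}
Together with (\ref{errors}) this proves the first formula.

For the second formula, let $Y$ be the preimage of the sphere of radius $r$.
The Chern--Simons invariant of $A'$ over $Y$ vanishes modulo $\Z$. Indeed,
$A'$ extends over the associated disk bundle as a pull-back from the
sphere, so with $\tr(F\wedge F)=0$. It remains to transgress from $A'$ to
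$A_L$ and from $A_L$ to $A$.

The second step contributes $\frac{1}{8\pi^2}\int_Y\tr(w\wedge\dd_{A_L}w)$,
the other terms being traces of off-diagonal matrices. Since $w$ is
horizontal and the base is two dimensional, only $\nabla_\tau w$ enters.
So this contribution is $O(\epsilon(r))$. The first step contributes
\[-\frac{1}{4\pi^2}\int_Y(\psi\eta+w')\wedge
\left(2*b+\dd(\psi\eta+w')\right).\]
Here the terms linear in $w'$ integrate to zero, and the quadratic term is
$O(\epsilon(r))$ as before. Therefore, modulo $\Z$,
\[\frac{1}{8\pi^2}\int_{\pi^{-1}(\{|x|\leq r\})}\tr(F_A\wedge F_A)\equiv
-\frac{1}{2\pi}\oint(2\psi b+\psi^2\nabla V)+O(\epsilon(r)).\]
The last integrand differs from $2ab+a^2\nabla V$ by
$2v(b+\psi\nabla V)-v^2\nabla V$. By (\ref{flux}) and (\ref{errors}) the
right hand side is thus $2ak+sa^2+O(\mu(r))$. Now let $r=r_i$ tend to
infinity. $\Diamond$
\vspace{0.1in}

\noindent The next inequality refines $-e^+\leq\kappa\leq e^-$. It comes
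from Bogomolny's argument applied to a truncated Higgs field.

\begin{lemma}
With the integers of Lemma~\ref{integers},
\[-e^+(A)\leq sa^2+2a(k+l)\leq e^-(A).\]
\label{truncated}
\end{lemma}

\noindent{\it Proof.} Put $f(t):=\min(t,a)-2at$ and $G(t):=\int_0^tf$. Since
$f(0)=f(\frac12)=0$, the section $\xi:=f(\psi)\iota$, extended by zero, is a
Lipschitz function of the holonomy. By (\ref{bianchi}) and
Lemma~\ref{radial},
\[\dv(\BB,\xi)=(\BB,\nabla\xi)+f(\psi)\nabla\psi\cdot\nabla V
=(\BB,\nabla\xi)+\dv(G(\psi)\nabla V),\]
where $\nabla\xi$ has components $\nabla_i\xi$. Near a NUT we have
$\Vert\BB\Vert=O(V)$ and $\psi=O(V^{-1})$, so there is no boundary term
there. Integrate over $r\leq r_i$ and use (\ref{errors}) and
Lemma~\ref{integers}. Since $f(a)=(1-2a)a$ and $G(a)=\frac12(1-2a)a^2$, we
obtain
\[-\frac1\pi\int(\BB,\nabla\xi)=2f(a)(k+sa)-2sG(a)=(1-2a)(sa^2+2ak).\]
Adding $2a\kappa(A)$ and using (\ref{energy}) gives
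\begin{equation}
-\frac1\pi\int(\BB,\,2a\EE+\nabla\xi)=sa^2+2a(k+l).
\label{partial}
\end{equation}

We claim that on almost every fiber $2a\EE_i+\nabla_i\xi=m\EE_i$ for a
self-adjoint operator $m$ with $0\leq m\leq1$. On the set where $\psi=0$ or
$\psi=\frac12$ we have $\nabla\xi=0$ almost everywhere, and we take $m=2a$.
Elsewhere
\[\nabla_i\xi=f'(\psi)(\EE_i,\iota)\iota+f(\psi)\nabla_i\iota,\qquad
\nabla_\tau\nabla_i\iota=[\iota,\EE_i],\]
and $\nabla_i\iota$ is off-diagonal. (On the set $\psi=a$ we have
$(\EE_i,\iota)=\partial_i\psi=0$ almost everywhere, so either one-sided
derivative of $f$ may be used.) Decompose into eigenspaces of $\nabla_\tau$.
On the constant diagonal mode, $m$ is $2a+f'(\psi)\in\{0,1\}$. On the other
diagonal modes it is $2a$. On the off-diagonal modes
${\rm ad}\,\iota=\pm2i$ and $\nabla_\tau=\pm i(2\psi-n)$ with $n\in\Z$.
There $m$ equals
\[2a+\frac{2f(\psi)}{2\psi-n}=\frac{\min(\psi,a)-an}{\psi-n/2}.\]
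For $n\leq0$ this clearly lies in $[0,1]$. For $n\geq1$ it does so because
$0\leq\psi-\min(\psi,a)\leq\frac12-a$ and $\min(\psi,a)\leq an$. This proves
the claim.

Finally
\[-4V(\BB,m\EE)=(V\EE-\BB,m(V\EE-\BB))-(V\EE+\BB,m(V\EE+\BB)).\]
By (\ref{energy}), the left hand side of (\ref{partial}) therefore lies
between $-e^+(A)$ and $e^-(A)$. $\Diamond$
\vspace{0.1in}

\noindent We can now collect the bounds.

\begin{theorem}
Let $A$ be an {\rm SU}$(2)$ instanton, of either duality, over a
multi-Taub--NUT space with $s$ NUTs. Let $a\in[0,\frac12]$ be its holonomy
at infinity. Then
\[e(A)\geq sa^2,\]
and equality holds for $\dd+a\,\ii\,V^{-1}\eta$. If $A$ is self-dual and
$0<a<\frac12$, then
\[e(A)\geq 2a\lceil sa\rceil-sa^2.\]
\label{bounds}
\end{theorem}

\noindent{\it Proof.} The first part is Lemma~\ref{first} together with
(\ref{abelian}). Let $A$ be self-dual with $0<a<\frac12$. For large $r$ we
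have $\nabla\psi=(\EE,\iota)=V^{-1}(\BB,\iota)$. So by (\ref{errors}) and
Lemma~\ref{integers},
\[\oint\nabla\psi=-2\pi(k+sa)+O(\mu(r)).\]
Averaging over $[R,2R]$ shows that $\int\nabla\chi_R\cdot\nabla\psi$ tends
to $2\pi(k+sa)$. Hence (\ref{integrated}) with $c=1$ gives
\[-sa^2-2ak-l=-\kappa(A)=e(A)\geq sa^2+(1-2a)(k+sa).\]
This simplifies to $-(k+l)\geq sa$. The left hand side is an integer, so it
is at least $\lceil sa\rceil$. Now apply Lemma~\ref{truncated}. $\Diamond$

\section{Minimizers which are not instantons}
\label{five}

Let $(C,\Phi)$ be a smooth SU$(2)$ connection and Higgs field on $\R^3$.
Kronheimer \cite{kro} observed that
\begin{equation}
A=\pi^*C+\Phi\,V^{-1}\eta
\label{lift}
\end{equation}
is anti-self-dual when $*F_C=-\dd_C\Phi$. We insert a solution of the
opposite equation instead.

\begin{lemma}
For $0<a\leq\frac12$ there is a connection $A_0\in\cc(a)$ with
\[e^+(A_0)<2a\qquad\mbox{and}\qquad e^-(A_0)<sa^2.\]
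\label{test}
\end{lemma}

\noindent{\it Proof.} The Prasad--Sommerfield monopole
\cite{pra-som,jaf-tau}, with the appropriate sign of $\Phi$, solves
$*F_C=+\dd_C\Phi$ and has
\[|\Phi|^2=2h^2,\qquad h=a\coth(2ar)-\frac{1}{2r},\qquad 0\leq h<a.\]
From $\triangle|\Phi|^2=2|\dd_C\Phi|^2$ we get
$\int_{\R^3}|\dd_C\Phi|^2=\lim\oint\nabla h^2=4\pi a$. Define $A_0$ by
(\ref{lift}). It is smooth on $X$, and $\psi=h/V$ tends to $a$. We have
$\EE=\dd_C(\Phi/V)$ and $\BB=*F_C+\Phi\,\dd V/V$. Hence
\[V\EE+\BB=2\,\dd_C\Phi,\qquad V\EE-\BB=-2\Phi\,\frac{\dd V}{V}.\]
Since $V>1$ and $h<a$, equations (\ref{energy}) and (\ref{abelian}) give
\[e^+(A_0)=\frac{1}{2\pi}\int_{\R^3}\frac{|\dd_C\Phi|^2}{V}<2a,\qquad
e^-(A_0)=\frac1\pi\int_{\R^3}h^2\,\frac{|\nabla V|^2}{V^3}<sa^2.
\quad\Diamond\]

\noindent Informally, the strict inequalities say that the NUTs attract a
monopole of the wrong sign. They lead directly to our main result.

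\begin{theorem}
Let $X$ be a multi-Taub--NUT space with $s\geq3$ NUTs in arbitrary position,
and let $1/s<a<\frac12$. Then there is a smooth {\rm SU}$(2)$ Yang--Mills
connection $A$ over $X$, of finite energy and with holonomy $a$ at infinity,
such that
\begin{itemize}
\item[{\rm (i)}] $A$ has the least energy among all smooth connections with
the same holonomy at infinity and the same charge;
\item[{\rm (ii)}] $A$ is neither self-dual nor anti-self-dual; more
precisely, $0<e^+(A)<2a$ and $0<e^-(A)<sa^2$;
\item[{\rm (iii)}] the holonomy group of $A$ is {\rm SU}$(2)$.
\end{itemize}
The same holds for $a=\frac12$ if $s\geq4$.
\label{main}
\end{theorem}

\noindent{\it Proof.} Apply Theorem~\ref{existence} to the connection of
Lemma~\ref{test}. We obtain a minimizer $A\in\cc(a)$ with $e^+(A)<2a$ and
$e^-(A)<sa^2$. If $A$ were anti-self-dual, its energy would be less than
$sa^2$, contrary to Theorem~\ref{bounds}.

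If $A$ were self-dual, its energy would be less than $2a$. But for
$1/s<a<\frac12$ we have $\lceil sa\rceil\geq2$, and Theorem~\ref{bounds}
gives
\[e(A)\geq2a\lceil sa\rceil-sa^2\geq a\lceil sa\rceil\geq2a.\]
For $a=\frac12$ and $s\geq4$ it gives $e(A)\geq s/4\geq2a$. This proves
(ii). Part (iii) follows from Lemma~\ref{irreducible}. $\Diamond$
\vspace{0.1in}

\noindent In particular there is no instanton at all with the holonomy and
charge of $A$, although the infimum of the energy is attained. One may still
hope that the very lowest state for a given holonomy is an instanton. The
next theorem determines for which holonomies this holds regardless of the
position of the NUTs.

\begin{theorem}
Let $s\geq1$ and $0<a<\frac12$.
\begin{itemize}
\item[{\rm (i)}] If $sa\leq1$ then, for any position of the NUTs, every
member of $\cc(a)$ has energy at least $sa^2$. Thus the Abelian instanton
$\dd+a\,\ii\,V^{-1}\eta$ is a ground state.
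\item[{\rm (ii)}] If $sa>1$, there is a $\delta>0$ with the following
property. Whenever the NUTs lie in a ball of radius $\delta$, the ground
states have energy less than $sa^2$, have holonomy group {\rm SU}$(2)$, and
are not instantons.
\end{itemize}
\label{ground}
\end{theorem}

\noindent{\it Proof.} (i) A ground state $A$ exists by
Theorem~\ref{existence}, and it is Yang--Mills. By Lemma~\ref{truncated},
$e(A)\geq|sa^2+2an|$ for some integer $n$. If $n\geq0$, this is at least
$sa^2$. If $n\leq-1$, it is at least $2a-sa^2\geq sa^2$.

(ii) By Theorem~\ref{bounds} and Lemma~\ref{irreducible} it suffices to find
one member of $\cc(a)$ with energy less than $sa^2$. Fix $\varepsilon>0$.
Let $X_0$ be the singular space with all NUTs at the origin, so that
$V=1+s/2r$. Over $\{r\leq r_1\}$ its metric agrees, up to a factor
$1+O(r_1)$, with that of the flat cone $\R^4/\Z_s$ with radial coordinate
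$\sqrt{2sr}$. The fibers are the orbits of U$(1)$.

For small $r_1$, Lemma~\ref{bubble} therefore gives a connection on this
region with energy less than $\frac1s+\varepsilon$. It is trivial for
$r\leq r_0$, with some $r_0>0$, and equals $\dd+\theta$ near $r=r_1$.

Now let the NUTs of $X$ lie in $\{r\leq\delta\}$. As $\delta\rightarrow0$,
the metric of $X$ over $\{r_0\leq r\leq2r_1\}$ converges smoothly to that of
$X_0$, after a suitable identification of the circle bundles. For small
$\delta$ we thus obtain a connection $A_1$ over $X$ with energy less than
$\frac1s+2\varepsilon$, trivial for $r\leq r_0$ and flat for $r\geq r_1$. On
the flat part its holonomy around the fibers is $\exp(-2\pi\iota/s)$, with
$\iota$ parallel.

Put
\[A_2:=A_1+\left(a-\frac1s\right)(1-\chi_{r_1})\,\iota\,V^{-1}\eta.\]
Then $A_2\in\cc(a)$, and the curvatures of the two terms have disjoint
supports. On the support of $\dd\chi_{r_1}$ the form
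$\dd\chi_{r_1}\wedge V^{-1}\eta$ is bounded uniformly in $r_1$, and this
support has volume $O(r_1^2)$. By (\ref{abelian}) we conclude that
\[e(A_2)\leq\frac1s+s\left(a-\frac1s\right)^2+2\varepsilon+O(r_1)
=sa^2-2\left(a-\frac1s\right)+2\varepsilon+O(r_1).\]
This is less than $sa^2$ if $\varepsilon$ and $r_1$ are small. $\Diamond$
\vspace{0.1in}

\noindent The last construction took place near an orbifold point, and it
can also be carried out on a K3 surface $Z$. We first recall what we need
about such surfaces. The lattice $\Lambda=H^2(Z;\Z)$ is isomorphic to
$E_8(-1)^2\oplus U^3$. A positive three-plane $H\subset\Lambda\otimes\R$
splits each class as $x=x_++x_-$, with $x_+\in H$ and $x_-\perp H$. It thus
defines a positive definite form
\[N_H(x):=x_+^2-x_-^2.\]
If $H$ is spanned by the self-dual harmonic forms of a metric, then $N_H(x)$
is the squared $L^2$ norm of the harmonic representative of $x$.

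We shall use the following consequence of the results of Kobayashi and
Todorov \cite{kob-tod} and of Kobayashi \cite{kob}; see also \cite{and}.
Suppose that the classes in $\Lambda$ of square $-2$ orthogonal to $H$ form
a root system of type $A_2$. Then there are
\begin{itemize}
\item[(i)] a marked K3 surface $Z$, and a contraction $Z\rightarrow Z_0$ of
two rational curves spanning this root lattice to an orbifold point modelled
on $\R^4/\Z_3$;
\item[(ii)] a Ricci-flat K\"ahler orbifold metric $g_0$ on $Z_0$ whose
self-dual harmonic forms span $H$;
\item[(iii)] Ricci-flat K\"ahler metrics $g_i$ on $Z$ whose three-planes
tend to $H$, and which tend to $g_0$ smoothly on compact subsets of the
complement of the two curves.
\end{itemize}

Recall also \cite{don-kro} that an SO$(3)$ bundle over $Z$ is determined by
$w_2$ and $p_1=-4\kappa$, and that $p_1\equiv x^2\pmod 4$ for any integral
lift $x$ of $w_2$.

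\begin{theorem}
There are a non-empty open set of Ricci-flat K\"ahler metrics on the K3
manifold, and an {\rm SO}$(3)$ bundle $P$ with $p_1(P)=0$ and
$w_2(P)\neq0$, with the following property. For each of these metrics the
Yang--Mills energy on $P$ attains its infimum. Every connection attaining it
has holonomy group {\rm SO}$(3)$ and is neither self-dual nor
anti-self-dual.
\label{k3}
\end{theorem}

\noindent{\it Proof.} Describe the first copy of $E_8$ in the usual
orthonormal coordinates $e_1,\dots,e_8$. Consider the vector $c:=2e_1$ and
the sublattice $A_2$ spanned by $e_1-e_2$ and $e_2-e_3$. The pairing of $c$
with $A_2$ is even. The component of $c$ orthogonal to $A_2$ is
\[c^\perp=\tfrac23(e_1+e_2+e_3),\]
and $c-c^\perp$ does not belong to $A_2$.

Let $H_0$ be a positive three-plane in $U^3\otimes\R$. Then
$N_{H_0}(c^\perp)=\frac43$. If $x\equiv c\pmod{2\Lambda}$, then the
component of $x$ in the first $E_8$ is non-zero and has norm divisible by
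$4$. Hence $N_{H_0}(x)\geq4$.

By the Baire theorem we can choose $H$ orthogonal to $A_2$, orthogonal to no
class of square $-2$ outside $A_2$, and so close to $H_0$ that
\[\tfrac78N_{H_0}\leq N_H\leq\tfrac87N_{H_0}.\]
Take $Z$, $g_0$ and $g_i$ as above. A reducible SO$(3)$ connection with
$w_2\equiv c$ lives on $\R\oplus L$, where $x=c_1(L)$ is congruent to $c$
modulo $2$. Its energy is at least a quarter of the squared norm of the
harmonic representative of $x$. So for large $i$,
\begin{equation}
\mbox{every reducible connection with $w_2\equiv c$ has $g_i$-energy greater
than $\frac34$.}
\label{reducible}
\end{equation}

Next we construct a connection with $w_2\equiv c$ and smaller energy. Let
$h$ be the $g_0$-harmonic form on $Z_0$ which represents $c^\perp$. Near the
orbifold point $h=\dd\beta$, where $\beta$ vanishes at that point. Cutting
$\beta$ off, we obtain a cohomologous form $h'$ which vanishes near the
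point and is as close to $h$ in $L^2$ as we like.

Let $L$ be the line bundle with $c_1(L)=c$. On the complement of the two
curves the real classes $c$ and $c^\perp$ agree. So there $L$ has a
connection with Chern form $h'$. It is flat near the orbifold point. Its
holonomy there is the character of $\Z_3$ given by the restriction of $c$ to
\[H^2(S^3/\Z_3;\Z)\cong A_2^*/A_2.\]
This character is non-trivial because $c-c^\perp\notin A_2$. Hence near the
orbifold point the flat connection on $\R\oplus L$ is isomorphic to the
adjoint connection of $\dd+\theta$.

In a much smaller neighbourhood, replace it by the adjoint of the connection
of Lemma~\ref{bubble} with $s=3$. The result is trivial near the orbifold
point. It therefore defines a smooth connection $A_0$ on an SO$(3)$ bundle
$P$ over $Z$. Its $g_0$-energy can be made arbitrarily close to a number not
exceeding
\[\tfrac14N_H(c^\perp)+\tfrac13\leq\tfrac27\cdot\tfrac43+\tfrac13
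=\tfrac57<\tfrac34.\]
Its curvature is supported away from the two curves. So for large $i$ its
$g_i$-energy is also less than $\frac34$. This inequality and the bound on
harmonic norms which gave (\ref{reducible}) persist for all metrics close to
such a $g_i$. We fix one of these metrics.

The bundles $P$ and $\R\oplus L$ agree outside a neighbourhood $W$ of the
two curves. Over $W$ both have $w_2=0$, since $P$ is trivial there and $c$
pairs evenly with the curves. As $\partial W=S^3/\Z_3$ is a homology sphere
modulo $2$, the Mayer--Vietoris sequence gives $w_2(P)\equiv c$. This class
is non-zero. Since $c^2=-4$, every bundle with this $w_2$ has
$\kappa\in\Z$. If such a bundle carries a connection of energy less than
$1$, then $\kappa=0$, and the bundle is determined up to isomorphism. In
particular $p_1(P)=0$.

Apply Lemma~\ref{limit} to a minimizing sequence on $P$. The limit has the
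same $w_2$ and energy less than $\frac34$. So it lives on $P$ and attains
the infimum. By (\ref{reducible}), any connection $A$ attaining the infimum
is irreducible. As $Z$ is simply connected, its holonomy group is SO$(3)$.
In particular $A$ is not flat, and $\kappa(A)=0$ gives $e^+(A)=e^-(A)>0$.
$\Diamond$

\section{Conclusion}

Over every multi-Taub--NUT space with at least three NUTs, and over an open
set of K3 surfaces, the Yang--Mills energy has irreducible absolute minima
which lie in no instanton moduli space. So in the theorem of Bourguignon and
Lawson, homogeneity cannot be replaced by the hyper-K\"ahler condition.

Two cases are not decided here. For $0<a\leq1/s$ the minimizer obtained from
Lemma~\ref{test} still exists and is not anti-self-dual, but
Theorem~\ref{bounds} no longer prevents it from being self-dual. We expect
that it is not self-dual once $s\geq2$. It would also be interesting to know
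whether every Ricci-flat K3 metric carries an irreducible minimizer which is
not an instanton.

\end{document}
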